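\documentclass[10pt, letterpaper]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\jw}{\mathfrak{j}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Borcea--Voisin mirror symmetry for Landau--Ginzburg models]{An elementary proof of Borcea--Voisin mirror symmetry for Landau--Ginzburg models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Francis, Priddis and Schaug introduced Landau--Ginzburg analogues of Borcea--Voisin mirror pairs and proved that their state spaces are isomorphic as bigraded vector spaces. Their argument passes through a twist map to the mirror theorem of Krawitz. We give a short, self-contained proof that uses neither. We split each sector according to the characters of the maximal symmetry group. A trace computation gives the dimension of each piece, and an elementary inequality gives its degree. No basis of a Milnor ring is needed.
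\end{abstract}

\maketitle

\section{Introduction}

Mirror symmetry predicts that the A--model of one theory agrees with the B--model of another. The first test of a proposed mirror pair is a comparison of the two state spaces, together with their bigradings.

Two constructions of mirror pairs are relevant here. Borcea \cite{Borcea} and Voisin \cite{Voisin} divide the product of an elliptic curve and a K3 surface by an involution, and find the mirror by changing the K3 surface. Berglund--H\"ubsch--Krawitz (BHK) mirror symmetry \cite{BHu,BHe,Kr} concerns Landau--Ginzburg (LG) models. It sends an invertible polynomial with a group of symmetries, $(W,G)$, to a transposed pair $(W^T,G^T)$.

In \cite{FPS}, Francis--Priddis--Schaug combine the two. They take $W=x_0^2+f_1+y_0^2+f_2$ and enlarge $G$ to a group $\Sigma G$ by adjoining the involution that negates $x_0$ and $y_0$. The result is called a Borcea--Voisin Landau--Ginzburg (BVLG) model. Its mirror is formed by adjoining the same involution to $G^T$, and so differs from the BHK mirror. Their main theorem is the following.

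\begin{mainthm}[Francis--Priddis--Schaug]
For every BVLG model $(W,\Sigma G)$, the state spaces $\sA_{W,\Sigma G}$ and $\sB_{W^T,\Sigma G^T}$ are isomorphic as bigraded vector spaces.
\end{mainthm}

The purpose of this article is to prove Theorem~1 directly from the definitions. Both state spaces are sums of pieces indexed by pairs $(g,h)$, where $g$ is a symmetry of $W$ and $h$ is a symmetry of $W^T$. On the A--side $g$ labels the sector and $h$ the character, and on the B--side the roles are exchanged. We show that the dimension and bi-degree of a piece are the same on both sides. The two index sets are then matched by a translation. Apart from characters of finite abelian groups, the only tool is the fact that the partial derivatives of an isolated quasihomogeneous singularity form a regular sequence.

Section~\ref{sec:LG} contains the definitions. In Section~\ref{sec:char} we compute the pieces and prove Theorem~1.

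\subsection{Related Work}
In \cite{FPS}, Theorem~1 is proved by constructing an auxiliary LG model with potential $f_1-f_2$, in analogy with the twist map of Borcea and of Artebani--Boissi\`ere--Sarti \cite{ABS}. One checks that the twist preserves both state spaces and commutes with transposition of groups, and then applies the theorem of Krawitz \cite{Kr}. That theorem rests in turn on Kreuzer's monomial bases of Milnor rings \cite{Kreuzer}. None of these steps is used here.

In \cite{CKV}, Chiodo--Kalashnikov--Veniani obtain Borcea--Voisin duality for product groups from the ``unprojected'' form of Krawitz's theorem; see \cite{CK} for automorphisms of higher order. The exchange of $dx_0$ for a twisted sector, which we use in Section~\ref{ss:iso}, appears in their work and in the twist map. Our rule of either keeping a class or shifting it by the involution also occurs in \cite[Section~5]{FPS}, where it is derived from the twist map in order to compare two B--models.

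Theorem~\ref{t:pieces} below is a form of the unprojected theorem, and its statement is not new. The closest treatment is that of Ebeling--Gusein-Zade--Takahashi \cite{EGT}. They obtain the same degrees and multiplicities by evaluating the mirror map on Kreuzer's bases, separately for chains, odd loops and even loops. Other approaches use vertex algebras \cite{Borisov} or irregular Hodge theory \cite{HL}.

Finally, our dimension count is an algebraic version of the Euler characteristic computation of Ebeling--Gusein-Zade \cite{EG1,EG2}. The idea of summing over sets of coordinates and passing to complements is theirs. Such a count does not determine the bigrading. For that we use the argument of Lemma~\ref{l:degree}, which we have not seen elsewhere and which makes the bases unnecessary.

\section{Landau--Ginzburg models}\label{sec:LG}

A polynomial $W=\sum_{i=1}^N\prod_{j=1}^N x_j^{A_{ij}}$ is \emph{invertible} if its exponent matrix $A$ is nonsingular, the weights $q_j$ giving each monomial degree $1$ are positive, and the origin is an isolated critical point. Nonzero coefficients could be allowed, but they disappear after rescaling the variables. We assume throughout that no monomial has the form $x_ix_j$ with $i\neq j$. This is automatic for BVLG models (see Section~\ref{ss:BV}).

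We write the familiar decomposition into Fermat, chain and loop polynomials as follows, and include the proof for completeness.

\begin{lem}[Kreuzer--Skarke \cite{KS}]\label{l:normal}
Up to the order of the monomials, the invertible polynomials are exactly the polynomials
\[
W=\sum_{i=1}^N x_i^{a_i}x_{\pi(i)},\qquad a_i\geq 2,
\]
where $\pi$ is a partially defined injection of $\{1,\dots,N\}$ into itself without fixed points. If $\pi(i)$ is undefined, we read $x_{\pi(i)}=1$ and $q_{\pi(i)}=0$. The weights lie in $(0,\frac12]$.
\end{lem}

\begin{proof}
Let $W$ be invertible. The $x_i$--axis is not critical, so $W$ has a monomial $x_i^{a_i}$ or $x_i^{a_i}x_j$ with $a_i\geq2$. These $N$ monomials are distinct, so there are no others. If $\pi(i)=\pi(l)$ with $i\neq l$, the curve $x_i^{a_i}+x_l^{a_l}=0$ in the $(x_i,x_l)$--plane would be critical.

Conversely, let $W$ have this form. Then $A$ is strictly diagonally dominant, so $\det A>0$. The weights solve $q_i=(1-q_{\pi(i)})/a_i$. The right side is a contraction of $[0,\frac12]^N$ with positive values, so $0<q_i\leq\frac12$. At a critical point, the equations $x_j\partial_jW=0$ force all monomials to vanish, because $A$ is nonsingular. If $x_i\neq0$ there, then $x_{\pi(i)}=0$ and $\partial_{\pi(i)}W=x_i^{a_i}\neq0$, a contradiction.
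\end{proof}

The arrows $i\to\pi(i)$ form a disjoint union of paths and cycles. Call a set of indices $K$ \emph{closed} if no arrow leaves it, that is, if the rows of $A$ indexed by $K$ vanish outside $K$. The restriction $W_K$ of $W$ to $\CC^K$ is then invertible by Lemma~\ref{l:normal}, and its exponent matrix is the principal submatrix $A_K$. We set $\det A_\emptyset=1$.

Write $\ee(u)=e^{2\pi\sqrt{-1}\,u}$. The \emph{maximal diagonal symmetry group}
\[
G_W^{max}=\{g\in(\QQ/\ZZ)^N\mid Ag^T\equiv 0 \bmod \ZZ^N\}
\]
has order $\det A$, and $g$ multiplies both $x_i$ and $dx_i$ by $\ee(g_i)$. We put $\age g=\sum_i g_i$, using representatives $0\leq g_i<1$. The elements of integral age form the subgroup $\SL_W$, and $\jw_W=(q_1,\dots,q_N)$ generates the subgroup $J_W$.

\subsection{The A-- and B--model state spaces}
For $g\in G_W^{max}$, let $I_g=\{i\mid g_i=0\}$ and $N_g=|I_g|$. The set $I_g$ is closed, since $a_ig_i+g_{\pi(i)}=0$ whenever $\pi(i)$ is defined. The \emph{sector} of $g$ is $\sQ_g\omega_g$, where
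\[
\sQ_g=\CC[x_i\mid i\in I_g]\big/\big(\partial_iW_{I_g}\mid i\in I_g\big),\qquad \omega_g=\bigwedge_{i\in I_g}dx_i.
\]
It is graded by $\deg x_i=\deg dx_i=q_i$. For a subgroup $G\subset G_W^{max}$, both $\sA_{W,G}$ and $\sB_{W,G}$ have underlying vector space
\[
\bigoplus_{g\in G}(\sQ_g\omega_g)^G.
\]
As in \cite{FPS}, we use this description of the state space of \cite{FJR}. A class of degree $d$ in the sector of $g$ has bi-degree
\begin{align}
\deg^A&=\big(d+\age g-\age\jw_W,\ \ N_g-d+\age g-\age\jw_W\big),\label{e:Adeg}\\
\deg^B&=\big(d+\age g-\age\jw_W,\ \ d+\age(-g)-\age\jw_W\big)\label{e:Bdeg}
\end{align}
in the A--model and the B--model, respectively.

\subsection{Berglund--H\"ubsch--Krawitz duality}\label{ss:BHK}
The polynomial $W^T$ has exponent matrix $A^T$. It is obtained by reversing all arrows, so it is invertible, and $K$ is closed for $W$ exactly when its complement $K^c$ is closed for $W^T$. Also $\age\jw_W=\age\jw_{W^T}$, since both equal the sum of the entries of $A^{-1}$.

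The characters of $G_W^{max}$ are the maps $g\mapsto\ee(kg^T)$ with $k\in\ZZ^N/\ZZ^NA$. Writing $k=hA$ identifies them with the elements $h\in G_{W^T}^{max}$. In other words,
\[
\langle h,g\rangle=hAg^T\in\QQ/\ZZ
\]
is a perfect pairing between $G_{W^T}^{max}$ and $G_W^{max}$. The \emph{dual group} $G^T$ is the annihilator of $G$, and therefore $(G^T)^T=G$.

\subsection{Borcea--Voisin mirror pairs}\label{ss:BV}
Let $W=W_1+W_2$, where
\[
W_1=x_0^2+f_1(x_1,\dots,x_n),\qquad W_2=y_0^2+f_2(y_1,\dots,y_m)
\]
are invertible and satisfy the Calabi--Yau condition that the weights of each sum to $1$. The weights of each $f_i$ then sum to $\frac12$, so no product of two distinct variables is a monomial of $W$. Let $G$ be any group with
\begin{equation}\label{e:G}
J_{W_1}\times J_{W_2}\subset G\subset\SL_{W_1}\times\SL_{W_2}.
\end{equation}
Let $\sigma$ have entries $\frac12$ at $x_0$ and $y_0$ and $0$ elsewhere. It is a symmetry of both $W$ and $W^T$. Put
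\[
\Sigma G=G\cup(\sigma+G),\qquad \Sigma G^T=G^T\cup(\sigma+G^T).
\]
Then $(W,\Sigma G)$ is a \emph{BVLG model}, and its mirror is $(W^T,\Sigma G^T)$.

Both unions are disjoint. Indeed, $\sigma\notin G$ by the second inclusion in \eqref{e:G}, and $\sigma\notin G^T$ because $\langle\sigma,(\jw_{W_1},0)\rangle=\frac12$.

\section{The Character Decomposition}\label{sec:char}

Until Section~\ref{ss:iso}, $W$ is any invertible polynomial. For $g\in G_W^{max}$ and $h\in G_{W^T}^{max}$, let
\[
U_W(g,h)\subset\sQ_g\omega_g
\]
be the graded subspace on which every $\gamma\in G_W^{max}$ acts by $\ee(\langle h,\gamma\rangle)$. The $G$--invariant part of the sector is the sum of these pieces over $h\in G^T$.

Let $s$ be the sawtooth function: $s(u)=u-\lfloor u\rfloor-\frac12$ for $u\notin\ZZ$, and $s(u)=0$ for $u\in\ZZ$. It is odd and has period $1$. Setting $s(g)=\sum_i s(g_i)$, we have
\begin{equation}\label{e:age}
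\age(\pm g)=\tfrac12(N-N_g)\pm s(g).
\end{equation}

\begin{thm}\label{t:pieces}
The spaces $U_W(g,h)$ and $U_{W^T}(h,g)$ have the same dimension. The first, with the A--model bigrading, and the second, with the B--model bigrading, are both concentrated in bi-degree
\[
\big(c+s(g)+s(h),\ \ c+s(g)-s(h)\big),\qquad\text{where } c=\tfrac N2-\age\jw_W.
\]
\end{thm}

We prepare the proof with two lemmas, one for the degree and one for the dimension. Both use the standard formula for the graded trace of $\gamma\in G_W^{max}$ on a sector:
\begin{equation}\label{e:trace}
\sum_d t^d\,\tr\big(\gamma\mid(\sQ_g\omega_g)_d\big)=\prod_{i\in I_g}\frac{z_i-t}{1-z_i},\qquad z_i=\ee(\gamma_i)\,t^{q_i}.
\end{equation}
To see it, note that the polynomial multiples of $\omega_g$ have graded trace $\prod_{i\in I_g} z_i/(1-z_i)$. The partial derivatives $\partial_iW_{I_g}$ form a regular sequence of homogeneous eigenvectors, so dividing by the $i$th one multiplies the graded trace by $1-t/z_i$.

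\begin{lem}\label{l:degree}
The space $U_W(g,h)$ is concentrated in degree $\frac12N_g+s(h)$.
\end{lem}

\begin{proof}
Suppose that $U_W(g,h)$ is nonzero in degree $d$. Monomial forms are homogeneous eigenvectors and span the sector, so some form $\prod_{j\in I_g}x_j^{k_j-1}\,\omega_g$ with all $k_j\geq1$ has degree $d$ and character $h$. Put $k_j=0$ for $j\notin I_g$, and let $b=kA^{-1}$. Since $I_g$ is closed, $b$ also vanishes outside $I_g$. We have $b\equiv h \bmod\ZZ^N$ and $d=\sum_j k_jq_j=\sum_j b_j$. Hence
\begin{equation}\label{e:excess}
d-\tfrac12N_g-s(h)=\sum_{j\in I_g}\psi(b_j),\qquad\text{where }\psi(u)=u-\tfrac12-s(u).
\end{equation}
The function $\psi$ equals $\lfloor u\rfloor$ for $u\notin\ZZ$ and $u-\frac12$ for $u\in\ZZ$. It is nondecreasing, it is nonnegative for $u>0$, and it satisfies $\psi(1-u)=-\psi(u)$.

Consider a negative term $\psi(b_j)$ of the sum, so that $b_j\leq0$. Since $(bA)_j=k_j\geq1$, there must be an arrow $i\to j$, and
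\[
b_i=k_j-a_jb_j\geq1-b_j.
\]
In particular $b_i\neq0$, so $i\in I_g$, and $\psi(b_i)\geq-\psi(b_j)$. Different $j$ give different $i$, because $j=\pi(i)$. Thus each negative term of \eqref{e:excess} is offset by its own positive term, and
\begin{equation}\label{e:lower}
d\geq\tfrac12N_g+s(h).
\end{equation}

Replacing $(t,\gamma)$ by $(t^{-1},-\gamma)$ multiplies the right side of \eqref{e:trace} by $t^{-N_g}$. Comparing coefficients, we see that $U_W(g,-h)$ is nonzero in degree $N_g-d$. Applied to this space, \eqref{e:lower} reads $N_g-d\geq\frac12N_g-s(h)$, which is the opposite inequality.
\end{proof}

\begin{lem}\label{l:dim}
With $K$ running over the closed sets for $W$, we have
\[
\dim U_W(g,h)=(-1)^{N_g}\sum_{K\subset I_g,\ K^c\subset I_h}(-1)^{|K|}.
\]
\end{lem}

\begin{proof}
Letting $t\to1$ in \eqref{e:trace} gives
\begin{equation}\label{e:limit}
\tr(\gamma\mid\sQ_g\omega_g)=(-1)^{N_g}\,\nu(I_g\cap I_\gamma),\qquad\text{where }\nu(I)=\prod_{i\in I}\Big(1-\frac1{q_i}\Big).
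\end{equation}
We claim that every closed set $I$, and so in particular $I_g\cap I_\gamma$, satisfies
\begin{equation}\label{e:nu}
\nu(I)=\sum_{K\subset I}(-1)^{|K|}\det A_K.
\end{equation}
Both sides are multiplicative over the components of $I$, so we may take $I$ to be one cycle or one path, with $r$ vertices. Recall that $(1-q_{\pi(i)})/q_i=a_i$. For a cycle, the closed subsets are $\emptyset$ and $I$, and $\det A_I=\prod a_i-(-1)^r$, so both sides equal $(-1)^r\prod a_i$. For a path $1\to\dots\to r$, the nonempty closed subsets are the sets $K=\{i,\dots,r\}$, and the sum telescopes because
\[
\nu(K)-\nu(K\setminus\{i\})=-\frac{\nu(K\setminus\{i\})}{q_i}=(-1)^{|K|}\prod_{j\in K}\frac{1-q_{\pi(j)}}{q_j}=(-1)^{|K|}\det A_K.
\]

Now fix a closed set $K$. The elements $h\in G_{W^T}^{max}$ that vanish outside $K$ form the maximal symmetry group of $(W_K)^T$, of order $\det A_K$. For these $h$ we have $\langle h,\gamma\rangle=h_KA_K\gamma_K^T$, where the subscript denotes restriction to $K$. This is the perfect pairing of Section~\ref{ss:BHK} for $W_K$, so orthogonality of characters gives
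\[
\sum_{h:\ K^c\subset I_h}\ee(\langle h,\gamma\rangle)=
\begin{cases}\det A_K&\text{if }K\subset I_\gamma,\\ 0&\text{otherwise.}\end{cases}
\]
Combining this with \eqref{e:limit} and \eqref{e:nu}, we obtain
\[
\tr(\gamma\mid\sQ_g\omega_g)=(-1)^{N_g}\sum_{K\subset I_g}(-1)^{|K|}\sum_{h:\ K^c\subset I_h}\ee(\langle h,\gamma\rangle).
\]
The dimension of $U_W(g,h)$ is the coefficient of the character $\ee(\langle h,\cdot\rangle)$ in this expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:pieces}]
The bijection $K\mapsto K^c$ turns the formula of Lemma~\ref{l:dim} for $U_W(g,h)$ into the formula for $U_{W^T}(h,g)$, up to an overall sign. Dimensions are nonnegative, so they are equal.

By Lemma~\ref{l:degree}, the two spaces lie in degrees $\frac12N_g+s(h)$ and $\frac12N_h+s(g)$. Substitute the first into \eqref{e:Adeg} for the sector $g$ of $W$, and the second into \eqref{e:Bdeg} for the sector $h$ of $W^T$. By \eqref{e:age} and the equality $\age\jw_W=\age\jw_{W^T}$, both give the stated bi-degree.
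\end{proof}

\subsection{State space isomorphism}\label{ss:iso}
We return to the setting of Section~\ref{ss:BV} and prove the theorem of the introduction.

\begin{mainthm}
For every BVLG model $(W,\Sigma G)$, the state spaces $\sA_{W,\Sigma G}$ and $\sB_{W^T,\Sigma G^T}$ are isomorphic as bigraded vector spaces.
\end{mainthm}

\begin{proof}
A sector of $W$ is a tensor product of sectors of $x_0^2$, $y_0^2$ and $f_1+f_2$. The polynomial $x_0^2$ has two sectors, both lines. One is spanned by $dx_0$ and has $(g_{x_0},h_{x_0})=(0,\frac12)$. The other is spanned by $1$ and has $(g_{x_0},h_{x_0})=(\frac12,0)$. Therefore $U_W(g,h)=0$ unless $g_{x_0}\neq h_{x_0}$ and $g_{y_0}\neq h_{y_0}$, and in that case its dimension depends only on the remaining coordinates of $g$ and $h$. It follows that the translation
\[
\tau(g,h)=(g+\sigma,\,h+\sigma)
\]
preserves the dimension in Theorem~\ref{t:pieces}. It also preserves the bi-degree, since $s(0)=s(\frac12)=0$.

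The involution $\sigma$ acts on $U_W(g,h)$ by $\ee(h_{x_0}+h_{y_0})$, and on $U_{W^T}(h,g)$ by $\ee(g_{x_0}+g_{y_0})$. So on either side, a nonzero piece is $\sigma$--invariant exactly when its index lies in the $\tau$--stable set
\[
S=\{(g,h)\mid g_{x_0}=g_{y_0}\neq h_{x_0}=h_{y_0}\}.
\]
Invariance under $G$ on the A--side means $h\in G^T$, and invariance under $G^T$ on the B--side means $g\in G$. Thus
\[
\sA_{W,\Sigma G}=\bigoplus_{(g,h)\in S\cap(\Sigma G\times G^T)}U_W(g,h),
\qquad
\sB_{W^T,\Sigma G^T}=\bigoplus_{(g,h)\in S\cap(G\times\Sigma G^T)}U_{W^T}(h,g).
\]
The two index sets share $S\cap(G\times G^T)$. Because $\sigma$ lies in neither $G$ nor $G^T$, what remains of them is
\[
S\cap\big((\sigma+G)\times G^T\big)\qquad\text{and}\qquad S\cap\big(G\times(\sigma+G^T)\big),
\]
and $\tau$ maps the first bijectively onto the second. Match the shared indices by the identity and the others by $\tau$. By Theorem~\ref{t:pieces}, matched summands have the same dimension and the same bi-degree.
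\end{proof}

\begin{rem}
The Calabi--Yau condition served only to exclude monomials $x_ix_j$, and \eqref{e:G} served only to show that $\sigma\notin G$ and $\sigma\notin G^T$. The theorem therefore holds under these weaker hypotheses, with the state spaces defined by the same formulas.
\end{rem}

\begin{rem}
Any choice of linear isomorphisms between matched summands proves Theorem~1. The separate question of compatibility with products, studied in \cite[Section~5]{FPS}, is not addressed here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABS} M.~Artebani, S.~Boissi\`ere and A.~Sarti, \emph{Borcea--Voisin Calabi--Yau threefolds and invertible potentials}, arXiv:1501.07895.

\bibitem{BHe} P.~Berglund and M.~Henningson, \emph{Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus}, Nuclear Phys. B \textbf{433} (1995), 311--332.

\bibitem{BHu} P.~Berglund and T.~H\"ubsch, \emph{A generalized construction of mirror manifolds}, Nuclear Phys. B \textbf{393} (1993), 377--391.

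\bibitem{Borcea} C.~Borcea, \emph{K3 surfaces with involution and mirror pairs of Calabi--Yau manifolds}, in Mirror Symmetry II, Amer. Math. Soc., 1997, 717--743.

\bibitem{Borisov} L.~Borisov, \emph{Berglund--H\"ubsch mirror symmetry via vertex algebras}, arXiv:1007.2633.

\bibitem{CK} A.~Chiodo and E.~Kalashnikov, \emph{Mirror symmetry and automorphisms}, arXiv:1907.11785.

\bibitem{CKV} A.~Chiodo, E.~Kalashnikov and D.~C.~Veniani, \emph{Semi-Calabi--Yau orbifolds and mirror pairs}, arXiv:1509.06685.

\bibitem{EG1} W.~Ebeling and S.~M.~Gusein-Zade, \emph{Saito duality between Burnside rings for invertible polynomials}, arXiv:1105.1964.

\bibitem{EG2} W.~Ebeling and S.~M.~Gusein-Zade, \emph{Orbifold Euler characteristics for dual invertible polynomials}, arXiv:1107.5542.

\bibitem{EGT} W.~Ebeling, S.~M.~Gusein-Zade and A.~Takahashi, \emph{Orbifold E-functions of dual invertible polynomials}, arXiv:1509.04101.

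\bibitem{FJR} H.~Fan, T.~Jarvis and Y.~Ruan, \emph{The Witten equation, mirror symmetry, and quantum singularity theory}, Ann. of Math. (2) \textbf{178} (2013), 1--106.

\bibitem{FPS} A.~Francis, N.~Priddis and A.~Schaug, \emph{Borcea--Voisin mirror symmetry for Landau--Ginzburg models}, Illinois J. Math. \textbf{63} (2019), 425--461; arXiv:1708.05775.

\bibitem{HL} A.~Harder and S.~Lee, \emph{Irregular Hodge numbers of stacky Clarke mirror pairs}, arXiv:2408.09016.

\bibitem{Kr} M.~Krawitz, \emph{FJRW rings and Landau--Ginzburg mirror symmetry}, Ph.D. thesis, University of Michigan, 2010; arXiv:0906.0796.

\bibitem{Kreuzer} M.~Kreuzer, \emph{The mirror map for invertible LG models}, Phys. Lett. B \textbf{328} (1994), 312--318.

\bibitem{KS} M.~Kreuzer and H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Comm. Math. Phys. \textbf{150} (1992), 137--147.

\bibitem{Voisin} C.~Voisin, \emph{Miroirs et involutions sur les surfaces K3}, Ast\'erisque \textbf{218} (1993), 273--323.

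\end{thebibliography}

\end{document}
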